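# Scattering-guided quantum state preparation: Reversed Time-of-Flight (R-TOF)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Highly excited eigenstates of interacting spin chains are among the hardest targets of quantum state preparation. Branched-Subspaces Adiabatic Preparation (B-SAP) and Bethe-ansatz circuits reach them only at a cost that is exponential in the number of excitations. Here we introduce an algorithm that removes this cost by preparing one Slater determinant and running a many-body expansion backwards in time. For the $L$-site Heisenberg ring with fixed couplings $|J^z|>|J^x|=|J^y|$, we prove that every eigenstate with real Bethe roots can be prepared to error $\varepsilon$ with $\mathrm{poly}(L,1/\varepsilon)$ gates and classical time, at any magnetization. This family contains about $1.618^L$ states, meets every branch of B-SAP, and includes states of extensive excitation energy. No spectral-gap assumption or variational optimization is needed.

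## Introduction

Excited eigenstates determine the spectral and thermal properties of many-body systems. Far above the ground state they are typically too entangled for tensor networks, which makes them natural targets for a quantum computer.

Cugini, Guarnieri, Motta and Gerace proposed B-SAP to prepare excited states of the XYZ ring [1]. Their method selects a vector in the $n$-th eigenspace of the Ising Hamiltonian and evolves it adiabatically. The number of circuit parameters is proportional to the dimension of that eigenspace, $d_n=2\binom{L}{2n}$. The cost is therefore polynomial for fixed $n$, but exponential at a finite density of excitations. The method also requires gaps between branches, and its accuracy for this model rests on simulations with up to ten sites.

The same exponential barrier appears in the XXZ case $|J^x|=|J^y|$, although the $M$-magnon wavefunctions are explicit. The algorithm of Van Dyke *et al.* for real Bethe roots [2] succeeds with probability about $1/M!$ [3]. Deterministic circuits use unitaries on $M+1$ qubits [4] or about $\binom LM$ rotations [5]. Ruiz *et al.* obtained polynomial circuits in the limit of infinite anisotropy [6]. Lutz *et al.* argued that the lowest state of each magnetization sector can be prepared efficiently, and left general XXZ eigenstates open [7]. Recent Lee–Yang gap theorems also concern ground states [8]. To our knowledge, no polynomial algorithm was known for an exponentially large family of eigenstates of the interacting chain at finite anisotropy.

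In this work we give such an algorithm, which we call Reversed Time-of-Flight (R-TOF). It applies to all real-root eigenstates for $|J^z|>|J^x|=|J^y|$. It does not cover generic XYZ couplings or complex roots.

Several ingredients are known. Free expansion turns Bethe momenta into free momenta [9], the Bethe transform of the infinite chain obeys a Plancherel formula [10], and quantum scattering algorithms start from separated particles [11]. Our orbitals are suggested by Slavnov's determinant [12]. The new result is that a ring eigenstate at finite density can be extracted from a single Slater determinant with only a polynomial loss of amplitude.

The next two sections describe Bethe states and their expansion, and the one after introduces R-TOF. All proofs are in the Supplementary Material.

## Bethe eigenstates

On a ring with an even number $L$ of sites, the target Hamiltonian is

$$H_T=-\sum_{i=0}^{L-1}\left[J^xX_iX_{i+1}+J^yY_iY_{i+1}+J^zZ_iZ_{i+1}\right].\tag{1}$$

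We assume $|J^z|>|J^x|=|J^y|>0$ and set $\Delta=|J^z/J^x|$. Pauli gates on the odd sites flip the signs of any two couplings. Up to such gates, a real factor and an additive constant, $H_T$ equals

$$h=\tfrac12\sum_i\left[\Delta(1-Z_iZ_{i+1})-X_iX_{i+1}-Y_iY_{i+1}\right].\tag{2}$$

Throughout, $C$, $c$ and $L_0$ are positive constants that depend only on $\Delta$. The values of $C$ and $c$ may change between lines, and integrals over circles use the normalized measure.

Write $\Delta=(p+p^{-1})/2$ with $0<p<1$, and let $q=p^2$. For $u=e^{i\theta}$ define

$$z(u)=\frac{u+p}{1+pu}=e^{ik},\qquad \phi_x(u)=\frac{\sqrt{1-q}}{1+pu}\,z(u)^x,\tag{3}$$

so that $|\phi_x|^2=dk/d\theta$. For magnons, i.e. qubits in $|1\rangle$, at positions $x_1<\dots<x_M$, set

$$\Psi(u)_x=\sum_{\pi\in S_M}\mathrm{sgn}(\pi)\prod_{j<l}(u_{\pi j}-qu_{\pi l})\prod_j\phi_{x_j}(u_{\pi j}),\qquad D(u)=\prod_{j<l}|u_j-qu_l|.\tag{4}$$

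This is the coordinate Bethe wavefunction [13]. On the infinite chain it solves $h\Psi=E\Psi$ with $E=\sum_j2(\Delta-\cos k_j)$.

Given points $\lambda_a=e^{i\theta_a}$, $a=1,\dots,M$, let $P(u)=\prod_b(u-q\lambda_b)$ and $P^*(u)=\prod_b(\lambda_b-qu)$. The counting function $\xi$ satisfies

$$e^{i\xi(\theta)}=z(u)^L\frac{P^*(u)}{P(u)},\qquad \xi'(\theta)=LK_p(\theta+\pi)-\sum_bK_q(\theta-\theta_b),\tag{5}$$

where $K_p(\theta)=\sum_{n\in\mathbb Z}p^{|n|}e^{in\theta}$. A *real-root solution* consists of $M\le L/2$ distinct points on the unit circle with $e^{i\xi(\theta_a)}=(-1)^{M-1}$ for all $a$. Let $\Pi$ project onto configurations with all magnons in $\{0,\dots,L-1\}$. Then

$$\psi=\Pi\Psi(\lambda)/D(\lambda)\tag{6}$$

is an eigenvector of the ring. Its norm is given by the Gaudin–Korepin formula [14],

$$\|\psi\|^2=\det\left[\delta_{ab}\,\xi'(\theta_a)+K_q(\theta_a-\theta_b)\right].\tag{7}$$

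At $p=0$ the solutions are

$$\lambda_a=\zeta\,e^{2\pi in_a/(L-M)},\qquad \zeta^L=(-1)^{M-1}e^{-2\pi i\sum_an_a/(L-M)},\tag{8}$$

with distinct $n_a\in\mathbb Z_{L-M}$. We call the set $\{n_a\}$ and the choice of $\zeta$ the *quantum numbers*.

**Lemma 1.** *Let $L\ge L_0$ and $M\le L/2$.*

*(i) Every real-root solution has $\xi'(\theta)\ge cL$ for all $\theta$, and $\|\psi\|^2\ge\prod_a\xi'(\theta_a)\ge1$.*

*(ii) Continuation in $p$ is a bijection between the solutions (8) and the real-root solutions at anisotropy $\Delta$. The roots can be computed from the quantum numbers in time polynomial in $L$ and in the number of bits required.*

## Time of flight on the infinite chain

For an antisymmetric function $g\in L^2(\mathbb T^M)$, define the infinite-chain state

$$Wg=\frac1{\sqrt{M!}}\int du\,\frac{\Psi(u)}{D(u)}\,g(u).\tag{9}$$

The change to momentum variables, $\tilde g(k)=g(u)/\prod_j\overline{\phi_0(u_j)}$, is unitary and gives

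$$(Wg)_x=\sqrt{M!}\int dk\,U(k)\,e^{ik\cdot x}\tilde g(k),\qquad U=\prod_{j<l}\frac{u_j-qu_l}{|u_j-qu_l|}.\tag{10}$$

Replacing $U$ by $1$ defines the free-fermion Fourier transform $W_0$, which is unitary.

After a long expansion, the magnons are ordered by their velocities $2\sin k_j$. This suggests replacing $U$ by the symmetric function $U^\sharp$, obtained by evaluating $U$ on the momenta sorted by increasing $\sin k_j$. We need a version of this statement that controls the dependence on $M$. Call a function *$(A,Q)$-regular* if, for every $n\ge0$, its partial derivatives of order $n$ are bounded by $AQ^n(n!)^2$.

**Lemma 2.** *For every $M$, the map $W$ is an isometry. Suppose that $\tilde g$ is $(A,Q)$-regular and vanishes whenever $|\sin k_j-\sin k_l|<\delta$ for some $j\ne l$, where $A\ge2$ and $1\le1/\delta\le Q$. Then*

$$\left\|Wg-e^{iht}\,W_0\,U^\sharp e^{-iEt}g\right\|\le\varepsilon\tag{11}$$

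*for all $t\ge t_0$, with $t_0$ polynomial in $M$, $Q$, $\log A$ and $\log(1/\varepsilon)$.*

## Reversed time-of-flight preparation

Lemma 2 reduces $W$ to a phase, a free-fermion circuit and ordinary time evolution. It remains to find an easily prepared $g$ with $\Pi Wg\approx\psi$, whose norm is not much larger than $\|\psi\|$. We take a Slater determinant multiplied by the filter

$$G(u)=\kappa\,\frac{D(u)}{\prod_j|P(u_j)|},\qquad \kappa=(1-q)^MD(\lambda).\tag{12}$$

We will show that $G$ attains its maximum, equal to one, at the target roots.

The orbitals must account for the displacement of each magnon by all the others. For $n\ge0$, define the unimodular functions

$$\ell_n(u)=u^n\frac{|P(u)|}{P(u)},\qquad \rho_n(u)=u^{-n}z(u)^{-L}\frac{|P(u)|}{P^*(u)}.\tag{13}$$

These *boundary modes* describe a magnon about $n$ steps beyond the left or right end of the interval. The orbitals fill the space between them:

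$$f_a^{(r)}(u)=\frac{\ell_r(u)/\ell_r(\lambda_a)-\rho_r(u)/\rho_r(\lambda_a)}{u/\lambda_a-1},\qquad F_r=\frac{\det\big[f_a^{(r)}(u_j)\big]}{\sqrt{M!}}.\tag{14}$$

The singularity at $u=\lambda_a$ is removable, and the integer $r$ is a margin on each side.

**Lemma 3.** *Let $L\ge L_0$ and let $\lambda$ be a real-root solution. Then $0<G\le1$. Moreover, there is $r_0\le C\log L$ such that, for all $r\ge r_0$,*

$$\|F_r\|\le e^{C(r+1)}\|\psi\|,\qquad \|\Pi WGF_r-\psi\|\le L^Cp^{r/2}\|\psi\|.\tag{15}$$

This is the central estimate. A margin $r=O(\log(L/\varepsilon))$ gives relative error $\varepsilon$ and costs only a polynomial factor in norm, even at $M=L/2$.

Finally, we remove nearly equal velocities. Fix an even $(C,C)$-regular function $\chi_0:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$, i.e. a standard Gevrey cutoff. Set

$$\chi=\prod_{j<l}\chi_0\!\left(\frac{\sin k_j-\sin k_l}{\delta}\right),\qquad \mu=\chi\,G\,U^\sharp e^{-iEt}.\tag{16}$$

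The function $\mu$ is symmetric and obeys $|\mu|\le1$. The algorithm has six steps, in which $1/\delta$, $t$ and $\Lambda$ are polynomial in $L/\varepsilon$.

1. Compute the roots from the quantum numbers.
2. On $\Lambda$ qubits, one for each momentum in $(2\pi/\Lambda)\mathbb Z_\Lambda$, prepare the Slater determinant of the sampled orbitals $\tilde f_a^{(r)}$.
3. Compute $\mu$ from the occupied momenta, rotate a flag qubit so that its $|0\rangle$ amplitude is $\mu$, and uncompute.
4. Apply the fermionic Fourier transform, and label the qubits by the sites $-\Lambda/2,\dots,\Lambda/2-1$.
5. Add empty sites at both ends and apply $e^{iht}$ on the resulting open chain.
6. Amplify the component in which the flag and all sites outside $\{0,\dots,L-1\}$ are in $|0\rangle$.

**Theorem 1.** *Fix $\Delta>1$. For every even $L\ge L_0$, every real-root solution with $M\le L/2$, and every $0<\varepsilon<1/2$, R-TOF prepares $(\psi/\|\psi\|)\otimes|0\cdots0\rangle$ to norm error $\varepsilon$, up to a global phase. It uses at most $(L/\varepsilon)^C$ one- and two-qubit gates, with $C$ independent of $M$ and of the solution. The circuit is computed from the quantum numbers in classical time $(L/\varepsilon)^C$.*

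## Application: the branches of the Heisenberg ring

Equation (8) offers $\binom{L-M}{M}$ sets $\{n_a\}$ and $L$ values of $\zeta$, and it lists each set of roots $L-M$ times. By Lemma 1, the number of real-root solutions is therefore exactly

$$\frac{L}{L-M}\binom{L-M}{M}.\tag{17}$$

The sum over $M$ is the $L$-th Lucas number, which is asymptotic to $[(1+\sqrt5)/2]^L$. Different solutions give orthogonal eigenstates [12,13].

The B-SAP path starts from $H_0=-J^z\sum_iZ_iZ_{i+1}$. With linear interpolation, its anisotropy at parameter $s$ is $\Delta/s$, so Lemma 1 follows each target continuously back to $s=0$. There $h/\Delta$ counts domain walls, and $E/\Delta\to2M$. Since the $n$-th level of Ref. [1] has $2n$ domain walls, this identifies the branch of each target.

Reference [1] also resolves the parity $\mathcal X=\bigotimes_iX_i$. For $M<L/2$, the vectors $\psi$ and $\mathcal X\psi$ are orthogonal, so measuring $\mathcal X$ produces either parity eigenstate with probability $1/2$.

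### Example: target states for $J^y=J^x$

Here $n=M$. Take $J^z>0$ and $M=L/4$. The B-SAP subspace has dimension $2\binom{L}{L/2}=\Theta(2^L/\sqrt L)$, and the circuit of Ref. [5] uses about $\binom{L}{L/4}$ rotations. R-TOF prepares each of the $\frac43\binom{3L/4}{L/4}$ real-root states of this branch at polynomial cost. All of them have extensive excitation energy, because $E\ge2(\Delta-1)M$ while the ground energy of $h$ is zero.

### Example: target states for $J^y=-J^x$

The change of frame now flips every $Z_iZ_{i+1}$, so $n=L/2-M$. For $J^z>0$ the model is the XXZ antiferromagnet, whose lowest state in each magnetization sector has real roots [15,16]. Theorem 1 covers these states and all their real-root particle–hole excitations, however many there are.

## Conclusions

For the Heisenberg ring with $|J^z|>|J^x|=|J^y|$, we have reduced the cost of preparing real-root eigenstates from exponential to polynomial in the number of excitations. The guarantee holds in every branch of B-SAP and is unaffected by level crossings.

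The result is asymptotic. The exponent depends on $\Delta$, has not been optimized, and is not controlled as $\Delta\to1$, so we make no claim about near-term hardware. Complex roots, the regime $|\Delta|\le1$ and generic XYZ couplings remain open.

---

# Supplementary Material

## A. Monotonicity of the counting function

We prove Lemma 1. The constants in this section are uniform for $p$ between $0$ and its target value.

Following Refs. [15,16], let

$$\sigma(\theta)=\sum_{n\in\mathbb Z}\frac{p^{|n|}e^{in\theta}}{1+q^{|n|}},\qquad R=\sigma*K_p .$$

Poisson summation writes $\sigma$ as a sum of hyperbolic secants, and $\sigma=1/2$ at $p=0$. Hence $\sigma\ge c$ and $R>0$. The mean of $R$ is $1/2$. Comparing Fourier coefficients in Eq. (5) gives

$$\xi'(\theta)=L\sigma(\theta+\pi)+(R*\xi')(\theta)-\sum_bR(\theta-\theta_b).\tag{S1}$$

The functions $\xi'/L$ are analytic and uniformly bounded in a fixed strip, and their mean is $1-M/L\ge1/2$. By the theorems of Montel and Hurwitz, they have at most $C$ zeros on the circle. The circle thus splits into at most $C$ arcs on which $\xi$ is strictly monotone.

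Between consecutive roots $\theta_b<\theta_{b+1}$ in one arc, $\xi$ changes by at least $2\pi$. Therefore

$$R(\theta-\theta_b)\le\frac1{2\pi}\int_{\theta_b}^{\theta_{b+1}}R(\theta-\theta')\,|\xi'(\theta')|\,d\theta'+\operatorname*{osc}_{\theta'\in[\theta_b,\theta_{b+1}]}R(\theta-\theta').$$

The oscillations sum to at most the total variation of $R$. The last root of each arc contributes at most $\max R$. Thus $\sum_bR(\theta-\theta_b)\le(R*|\xi'|)(\theta)+C$.

Let $\nu=\max(0,-\min\xi')$. Since $\xi'-|\xi'|\ge-2\nu$, Eq. (S1) gives

$$\xi'\ge cL-C-\nu .$$

If $\nu>0$, evaluating at the minimum gives $0\ge cL-C$, which is false for $L\ge L_0$. Hence $\nu=0$ and $\xi'\ge cL-C$.

The matrix $K_q(\theta_a-\theta_b)$ is positive semidefinite, because $K_q$ has nonnegative Fourier coefficients. Equation (7) then yields $\|\psi\|^2\ge\prod_a\xi'(\theta_a)$, which proves (i).

For (ii), note that the Jacobian of the logarithmic Bethe equations is the matrix in Eq. (7). By (i), its eigenvalues are at least $cL$ at every solution. Distinct roots are at least $2\pi/\max\xi'\ge c/L$ apart, so they cannot merge as $p$ varies. The implicit function theorem and compactness give unique continuation over the whole interval, in both directions.

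The first and second derivatives of the equations in $(\theta,p)$ are polynomially bounded in $L$. Newton's method therefore follows each solution in polynomially many steps and then converges quadratically. ∎

## B. Extraction of the ring eigenstate

We prove Lemma 3 in five steps.

### 1. Norms of the orbitals

Let $\xi_r=\xi+2r\theta$, $\Omega=\xi_r'(\theta_a)$ and $y(\vartheta)=[\xi_r(\theta_a+\vartheta)-\xi_r(\theta_a)]/\Omega$. Since $\ell_r/\rho_r=e^{i\xi_r}$,

$$\big|f_a^{(r)}(\lambda_ae^{i\vartheta})\big|^2=\frac{\sin^2(\Omega y/2)}{\sin^2(\vartheta/2)}.$$

In particular, $\sup|f_a^{(r)}|\le C(L+r)$.

By Eq. (5) and Lemma 1, we have $c\le y'\le C$ and $|y''|,|y'''|\le C$, with $y(0)=0$ and $y'(0)=1$. Taylor expansion gives $\vartheta^2y'-y^2=O(\vartheta^4)$, and hence

$$\frac1{4\sin^2(\vartheta/2)}\le\frac{y'}{y^2}+C\qquad(|\vartheta|\le\pi).$$

Using $\int_{\mathbb R}4\sin^2(\Omega y/2)\,y^{-2}dy=2\pi\Omega$, we obtain

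$$\|f_a^{(r)}\|^2\le N_{a,r}^2:=\xi'(\theta_a)+2r+C,\qquad N_{a,r}\ge1.$$

Hadamard's inequality and Lemma 1 now give

$$\|F_r\|\le\mathcal N_r:=\prod_aN_{a,r}\le\left(1+\frac{2r+C}{cL}\right)^{M/2}\|\psi\|\le e^{C(r+1)}\|\psi\|.\tag{S2}$$

### 2. An electrostatic inequality

For points $w_\alpha$ in the open unit disc and real charges $e_\alpha$, expanding the logarithm gives

$$\prod_{\alpha,\beta}|1-w_\alpha\bar w_\beta|^{e_\alpha e_\beta/2}=\exp\left[-\sum_{n\ge1}\frac1{2n}\Big|\sum_\alpha e_\alpha w_\alpha^n\Big|^2\right]\le1.\tag{S3}$$

With charges $+1$ at the points $pu_j$ and $-1$ at the points $p\lambda_b$, the left side equals $G(u)$. Hence $0<G\le1$ and $G(\lambda)=1$.

Next, for $\omega_1,\dots,\omega_m$ and $u=(u_{m+1},\dots,u_M)$ on the unit circle, define

$$G_m=\kappa\,\frac{D(u)}{\prod_l|P(u_l)|}\,\prod_{i<i'}|\omega_i-\omega_{i'}|\;\frac{\prod_{i,l}|1-p\omega_i\bar u_l|}{\prod_{i,b}|1-p\omega_i\bar\lambda_b|}.$$

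Apply Eq. (S3) with charges $+1$ at $pu_l$, $-1$ at $p\lambda_b$, and $+1$ at $\tau\omega_i$, where $\tau=1-1/L$. We compare the result with $G_m$ factor by factor.

- The diagonal terms give $(1-q)^{M-m/2}(1-\tau^2)^{m/2}$.
- Each pair of new charges gives $|1-\tau^2\omega_i\bar\omega_{i'}|\ge\tau|\omega_i-\omega_{i'}|$.
- At most $2mM$ other factors involve an $\omega_i$. Each differs from its counterpart in $G_m$ by a factor $1+O(1/L)$.

Since $m\le M\le L$, it follows that

$$G_m\le(C\sqrt L)^m.\tag{S4}$$

### 3. A bound on the magnon creation operator

Let $\mathsf R_i(u)$ act on an auxiliary qubit and site $i$. It is the identity on $|00\rangle$ and $|11\rangle$, and equals $\begin{pmatrix}z&\gamma\\\gamma&z\end{pmatrix}$ on the span of $|01\rangle$ and $|10\rangle$, where

$$\gamma(u)=\frac{i(1-q)\sqrt{u/p}}{1+pu},\qquad\gamma^2=1+z^2-2\Delta z.$$

Set $B(u)=\langle0|\mathsf R_{L-1}\cdots\mathsf R_0|1\rangle_{\rm aux}$. The standard equivalence of the algebraic and coordinate Bethe ansatz [13] states that

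$$\langle x|B(u_1)\cdots B(u_M)|0\cdots0\rangle=\prod_j\gamma(u_j)\sum_{\pi}\prod_{j<l}\frac{1+z_{\pi j}z_{\pi l}-2\Delta z_{\pi j}}{z_{\pi l}-z_{\pi j}}\prod_jz_{\pi j}^{x_j}.$$

By Eq. (3), each fraction equals $(u_{\pi j}-qu_{\pi l})/[p(u_{\pi j}-u_{\pi l})]$. Comparing the formulas for $M$ and $M-1$ magnons gives

$$\Pi\Psi(v,u_2,\dots,u_M)=p^{M-1}\frac{\phi_0(v)}{\gamma(v)}\prod_{l\ge2}(v-u_l)\;B(v)\,\Pi\Psi(u_2,\dots,u_M).\tag{S5}$$

Now take $v=p\omega$ with $|\omega|=1$. Then $z=p(1+\omega)/(1+q\omega)$ and $\gamma=i(1-q)\sqrt\omega/(1+q\omega)$. These satisfy $|z|^2+|\gamma|^2=1$ and $\mathrm{Re}(z\bar\gamma)=0$, so $\mathsf R_i(v)$ is unitary, as is familiar from integrable circuits [17]. Since $B(v)$ is a block of a unitary,

$$\|B(v)\|\le1,\qquad|\phi_0(v)/\gamma(v)|=(1-q)^{-1/2}\qquad(|v|=p).\tag{S6}$$

### 4. Suppression of boundary modes

Write $T=\Pi WG$ and $g_1\wedge\dots\wedge g_M=\det[g_a(u_j)]/\sqrt{M!}$. Antisymmetry of $\Psi$ gives

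$$T(g_1\wedge\dots\wedge g_M)=\kappa\int du\;\Pi\Psi(u)\prod_j\frac{g_j(u_j)}{|P(u_j)|}.\tag{S7}$$

We claim that, for all $n_i\ge0$,

$$\|T(\ell_{n_1}\wedge\dots\wedge\ell_{n_m}\wedge g_{m+1}\wedge\dots\wedge g_M)\|\le\prod_{i\le m}\left(C\sqrt L\,p^{n_i}\right)\prod_{l>m}\|g_l\|.\tag{S8}$$

Indeed, $\ell_n/|P|=u^n/P(u)$ has poles only on $|u|=q$. Because all $x_j\ge0$, the only finite pole of $\Pi\Psi$ in each variable is $-1/p$. We may therefore move the first $m$ contours to $v_i=p\omega_i$, where

$$|P(v_i)|=p^M\prod_b|1-p\omega_i\bar\lambda_b|.$$

Apply Eq. (S5) $m$ times and use Eq. (S6). For fixed $\omega$, the remaining integral is $\Pi W$, for $M-m$ magnons, applied to

$$\frac{D(u)\prod_{i,l}(v_i-u_l)}{\prod_l|P(u_l)|}\;g_{m+1}\wedge\dots\wedge g_M .$$

By Lemma 2, its norm is at most the supremum of the modulus of the prefactor times $\prod_l\|g_l\|$.

Apart from the factors $p^{n_i}$, the exponent of $p$ has three contributions. They come from Eq. (S5), from $\prod_{i<i'}|v_i-v_{i'}|$, and from $\prod_i|P(v_i)|^{-1}$, and they sum to

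$$\sum_{i=1}^m(M-i)+\binom m2-mM=-m .$$

The left side of Eq. (S8) is thus at most

$$\big(p\sqrt{1-q}\big)^{-m}\,\sup G_m\,\prod_ip^{n_i}\prod_l\|g_l\|,$$

and Eq. (S4) proves the claim. This step does not use the Bethe equations.

The same bound holds for the modes $\rho_n$. With $x'_j=L-1-x_{M+1-j}$, Eqs. (3) and (4) give

$$\Psi(1/u)_x=\pm\prod_j\left[u_j^{2-M}z(u_j)^{-L}\right]\Psi(u)_{x'}.$$

Substituting $u\to1/u$ in Eq. (S7) then turns $\rho_n$ into the mode $\ell_{n+2}$ for the points $\bar\lambda_b$, up to a constant phase. The norms of all other functions are unchanged.

Finally, suppose that a wedge product contains modes of both kinds. All modes have norm one, so Eq. (S8) can be applied to the left modes alone or to the right modes alone. We take the geometric mean of these two bounds. Each mode of index $n$ then contributes a factor

$$\beta_n=(C\sqrt L\,p^n)^{1/2},\tag{S9}$$

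and every other function contributes its norm.

### 5. Convergence

With $w=u/\lambda_a$, Eq. (14) can be written as

$$f_a^{(r)}=\frac{\ell_0(u)}{\ell_0(\lambda_a)}\sum_{n=-r}^{r-1}w^n+w^{-r}f_a^{(0)}.$$

Against smooth test functions, the first term tends to evaluation at $\lambda_a$ as $r\to\infty$, and the second tends to zero. Since $\prod_a|P(\lambda_a)|=(1-q)^MD(\lambda)^2$, Eq. (S7) shows that $TF_r\to\psi$.

Equation (14) also gives

$$f_a^{(n+1)}-f_a^{(n)}=\frac{\ell_n}{\ell_n(\lambda_a)}+\frac{\rho_{n+1}}{\rho_{n+1}(\lambda_a)},\tag{S10}$$

where both denominators have modulus one. Let $s_r=2\sum_{n\ge r}\beta_n\le CL^{1/4}p^{r/2}$, and choose $r_0\le C\log L$ with $s_{r_0}\le1/L$.

For $r'>r\ge r_0$, use Eq. (S10) to expand every orbital of $F_{r'}$ around $f_a^{(r_0)}$. Each term of $F_{r'}-F_r$ contains at least one increment with $n\ge r$. By Eq. (S9),

$$\|T(F_{r'}-F_r)\|\le\sum_as_r\prod_{b\ne a}(N_{b,r_0}+s_{r_0})\le2Ms_r\,\mathcal N_{r_0}.$$

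Equation (S2) gives $\mathcal N_{r_0}\le L^C\|\psi\|$. Letting $r'\to\infty$ proves Lemma 3. ∎

## C. The time-of-flight estimate

We prove Lemma 2, independently of the other lemmas. We use two elementary facts.

- By the Leibniz rule, the product of an $(A,Q)$-regular and an $(A',Q')$-regular function is $(AA',Q+Q')$-regular.
- By Cauchy's estimate, a function that is analytic and bounded by $A$ for $|\mathrm{Im}\,k_j|\le1/Q$ is $(A,Q)$-regular.

Equation (10) shows that $W$ is bounded, and $h\Psi=E\Psi$ gives $e^{-iht}W=We^{-iEt}$. The error in Eq. (11) is therefore the norm, over ordered $x$, of

$$d_x=\sqrt{M!}\int dk\;w(k)\,e^{i\Phi(k)},\qquad w=(U-U^\sharp)\tilde g,\qquad\Phi=k\cdot x-tE.$$

Near each point of the support of $\tilde g$, the function $U^\sharp$ is a fixed permutation of $U$. Hence $w$ is $(A_1,Q_1)$-regular, with $A_1=C^{M^2}A$ and $Q_1=Q+CM^2$.

Split $w$ according to the ordering of the numbers $\sin k_j$. The pieces are smooth and have disjoint supports, and the piece with increasing order vanishes. For each other piece there is a $j$ such that $\sin k_j-\sin k_{j+1}\ge\delta$ on its support. With $\partial=\partial_{k_{j+1}}-\partial_{k_j}$, we have there

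$$\partial\Phi=x_{j+1}-x_j+2t(\sin k_j-\sin k_{j+1})\ge2t\delta .$$

A complex displacement of size at most $\delta/5$ in this direction leaves $|\partial\Phi|\ge t\delta$. Thus

$$\left|\partial^n(1/\partial\Phi)\right|\le n!\,(5/\delta)^n/(t\delta).$$

Integrating by parts $N$ times produces at most $(N+1)!$ terms. Each is a product of $w$ and $N$ factors $1/\partial\Phi$, carrying $N$ derivatives in total, and is bounded by $A_1(N!)^2(5Q_1/t\delta)^N$. For $N=\lfloor(t\delta/20Q_1)^{1/3}\rfloor$ we obtain

$$|d_x|\le\sqrt{M!}\,A_1\left(\frac{10N^3Q_1}{t\delta}\right)^N\le\sqrt{M!}\,A_12^{-N}.$$

We use this bound for $|x|_\infty\le2^{N/M}$. For larger $x$ we use Parseval's identity, which gives $\sum_x|x|^2|d_x|^2\le M!\,MA_1^2(Q_1+2t)^2$. Together they yield

$$\|d\|\le\sqrt{M!}\,A_1\left[3^{M/2}2^{-N/2}+\sqrt M\,(Q_1+2t)\,2^{-N/M}\right].$$

This is at most $\varepsilon$ once $t$ exceeds a polynomial in $M$, $Q$, $\log A$ and $\log(1/\varepsilon)$, which proves Eq. (11).

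Letting $t\to\infty$ gives $\|Wg\|=\|g\|$ for every admissible $g$. Each factor of $\chi$ is $(C,C/\delta)$-regular by Faà di Bruno's formula, so products of $\chi$ with antisymmetric trigonometric polynomials are admissible. As $\delta$ ranges over $(0,1]$, these functions are dense. Hence $W$ is an isometry, in agreement with Ref. [10]. ∎

## D. Circuit construction and error budget

We prove Theorem 1. The case $M=0$ is trivial. Assume $\varepsilon\le1/10$, and let "polynomial" mean at most $(L/\varepsilon)^C$. We choose the parameters in order, so that each of five errors is at most $\varepsilon\|\psi\|$. Recall that $\|\psi\|\ge1$ and $\|T\|\le1$.

**Margin.** By Lemma 3, some $r=O(\log(L/\varepsilon))$ gives $\|TF_r-\psi\|\le\varepsilon\|\psi\|$. By Eq. (S2), the ratio $\Gamma=\mathcal N_r/\|\psi\|$ is polynomial.

**Cutoff.** For $M\ge2$, Laplace expansion gives

$$F_r=\frac1{\sqrt{M(M-1)}}\sum_{a\ne b}\pm f_a^{(r)}(u_1)f_b^{(r)}(u_2)\,F^{ab}(u_3,\dots,u_M),\qquad\|F^{ab}\|\le\mathcal N_r .$$

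The set $|\sin k_1-\sin k_2|\le2\delta$ has measure at most $C\sqrt\delta$. Using $\sup|f_a^{(r)}|\le C(L+r)$ and a union bound over pairs, we find

$$\|(1-\chi)F_r\|\le CM^2(L+r)^2\,\delta^{1/4}\,\mathcal N_r .$$

A polynomial $1/\delta$ makes this at most $\varepsilon\|\psi\|$.

**Flight time.** The function $G\tilde F_r$ is analytic in a polystrip of fixed width, where it is bounded by $e^{CL(L+r)}$. Thus $\chi G\tilde F_r$ is $(A,Q)$-regular with $\log A$ and $Q$ polynomial. By Lemma 2, a polynomial $t$ gives

$$\|W\chi GF_r-e^{iht}W_0\,\mu F_r\|\le\varepsilon .$$

**Momentum grid.** Let $S$ be the unnormalized Slater state with orbitals $\tilde f_a^{(r)}(k)/\sqrt\Lambda$, where $\Lambda\ge2L$ is even. After steps 3 and 4, its component with flag $|0\rangle$ has amplitudes

$$\sqrt{M!}\;\Lambda^{-M}\sum_ke^{ik\cdot x}\mu(k)\tilde F_r(k).$$

By Poisson summation, this vector differs from $W_0\mu F_r$ in norm by at most $2\sqrt{M!}$ times the sum of the moduli of the Fourier coefficients of $\mu\tilde F_r$ with $|x|_\infty\ge\Lambda/2$.

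Since $|e^{-iEt}|\le e^{CMt}$ in a unit polystrip, $\mu\tilde F_r$ is $(A_2,Q_2)$-regular with $\log A_2$ and $Q_2$ polynomial. Integration by parts bounds its Fourier coefficients by

$$2A_2\,2^{-\sqrt{|x|_\infty/(2Q_2)}} .$$

A polynomial $\Lambda$ therefore makes the error at most $\varepsilon$. The same argument, applied to $|\tilde f_a^{(r)}|^2$, bounds the norm of each sampled orbital by $(1+1/L)N_{a,r}$. Hence $\|S\|\le2\mathcal N_r$.

**Finite chain.** In the $M$-magnon sector $\|h\|\le CM$, and each application of $h$ moves a magnon by at most one site. With $n$ empty sites at each end, the Taylor series of the finite and infinite evolutions agree on our state below order $n$. The relative error is at most $2(CMt)^n/n!$, which is below $\varepsilon/(2\Gamma)$ for a polynomial $n$.

**Success amplitude.** Let $\varphi$ be the image of $S$ under steps 3–5, followed by the projection in step 6. The five estimates give $\|\varphi-\psi\|\le5\varepsilon\|\psi\|$. The normalized accepted state is therefore within $10\varepsilon$ of the target, and its amplitude is

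$$\frac{\|\varphi\|}{\|S\|}\ge\frac{\|\psi\|/2}{2\mathcal N_r}=\frac1{4\Gamma}.$$

**Gate count.** Steps 2 and 4 use $O(\Lambda^2)$ Givens rotations [18]. The sampled orbitals have polynomial norms, and their Gram determinant is $\|S\|^2\ge\|\varphi\|^2\ge1/4$. They can therefore be orthonormalized using polynomially many bits, and Lemma 1 supplies the roots to that precision.

Step 3 is quantum rejection sampling [19]. It requires sorting $M$ numbers and evaluating $O(M^2)$ explicit factors reversibly. Step 5 is local Hamiltonian simulation for polynomial time on polynomially many sites [20]. Each step can be implemented to error $\varepsilon/\Gamma$ with polynomially many gates.

Fixed-point amplitude amplification [21] then produces the accepted state to error $\varepsilon$ with $O(\Gamma\log(1/\varepsilon))$ uses of this circuit and its inverse. Rescaling $\varepsilon$ by a constant proves Theorem 1. ∎

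## References

[1] D. Cugini, G. Guarnieri, M. Motta, and D. Gerace, arXiv:2505.13717.

[2] J. S. Van Dyke, G. S. Barron, N. J. Mayhall, E. Barnes, and S. E. Economou, PRX Quantum **2**, 040329 (2021).

[3] W. Li, M. Okyay, and R. I. Nepomechie, arXiv:2201.03021.

[4] A. Sopena *et al.*, Quantum **6**, 796 (2022); R. Ruiz *et al.*, Quantum **8**, 1356 (2024).

[5] D. Raveh and R. I. Nepomechie, Quantum **8**, 1510 (2024). For higher spin, see N. Zare Harofteh and R. I. Nepomechie, arXiv:2601.14513.

[6] R. Ruiz, A. Sopena, B. Pozsgay, and E. López, arXiv:2411.15132.

[7] M. Lutz, L. Piroli, G. Styliaris, and J. I. Cirac, Quantum **10**, 2032 (2026).

[8] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.

[9] B. Sutherland, Phys. Rev. Lett. **80**, 3678 (1998).

[10] D. Babbitt and E. Gutkin, Lett. Math. Phys. **20**, 91 (1990); A. Borodin, I. Corwin, L. Petrov, and T. Sasamoto, Commun. Math. Phys. **339**, 1167 (2015).

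[11] S. P. Jordan, K. S. M. Lee, and J. Preskill, Science **336**, 1130 (2012).

[12] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989).

[13] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

[14] M. Gaudin, B. M. McCoy, and T. T. Wu, Phys. Rev. D **23**, 417 (1981); V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).

[15] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

[16] K. K. Kozlowski, arXiv:1508.05741.

[17] M. Vanicat, L. Zadnik, and T. Prosen, Phys. Rev. Lett. **121**, 030606 (2018).

[18] I. D. Kivlichan *et al.*, Phys. Rev. Lett. **120**, 110501 (2018).

[19] M. Ozols, M. Roetteler, and J. Roland, arXiv:1103.2774.

[20] S. Lloyd, Science **273**, 1073 (1996).

[21] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).
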